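\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{con}[thm]{Construction}
\newtheorem{op}[thm]{Open Problem}

\title{On subgroup separability in metabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Separability, LERF, profinite topology, metabelian group, associated prime, wreath product}

\begin{document}

\begin{abstract}
We determine which finitely generated metabelian groups are weakly subgroup separable (LERF), a problem raised by de Cornulier.
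Our main result is that this property holds if and only if a certain rank equals a certain transcendence degree at every associated prime of the derived subgroup, and also if and only if the group embeds in a finite direct product of twisted wreath products of finitely generated abelian groups.
Hence, for these groups, the property is decidable and is preserved by direct products.
We show by example that it is not detected by subgroups conjugate to proper subgroups of themselves, and that preservation by direct products fails for solvable groups of derived length three.
\end{abstract}

\maketitle

\section{Introduction}

How much of an infinite group can be seen in its finite quotients?
The most basic condition of this kind is residual finiteness, which asks that every non-identity element survive in some finite quotient.
More generally, a subgroup $H$ of a group $G$ is \emph{separable} if for every $g\in G\setminus H$ there is a homomorphism $\phi$ from $G$ to a finite group with $\phi(g)\notin\phi(H)$.
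The notion goes back to Mal'cev \cite{Malcev}, who connected it with the membership problem.
In the terminology of Miller, O'Reilly, Quick and Ru\v{s}kuc \cite{MOQR}, the group $G$ is \emph{strongly subgroup separable} if all its subgroups are separable, and \emph{weakly subgroup separable} if all its finitely generated subgroups are separable.
The second property is also widely known as LERF.

For finitely generated solvable groups the strong property is understood: it holds exactly for the polycyclic groups \cite{JW, Malcev}.
At the other end of the scale, P.~Hall proved that all finitely generated metabelian groups are residually finite \cite{Hall59}.
The weak property lies between these two.
It holds for free metabelian groups, by work of Coulbois \cite{Coulbois}, and for wreath products of finitely generated abelian groups, by work of de Cornulier \cite{Cornulier} and Alperin \cite{Alperin}.
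It fails whenever a finitely generated subgroup is conjugate to a proper subgroup of itself \cite{BN}, as happens in the Baumslag--Solitar group $\mathrm{BS}(1,2)$.
In \cite{Cornulier} de Cornulier proposed the problem of characterising the weak property among finitely generated solvable groups, and pointed out that it is open even for metabelian groups.

The aim of this paper is to solve the metabelian case.
Our result is an analogue of the main theorem of \cite{MOQR}, according to which a finitely generated commutative semigroup is weakly subsemigroup separable exactly when its $\mathcal{H}$-classes are finite.
The proof given there has two halves.
An infinite $\mathcal{H}$-class produces a copy of $\mathbb{N}$ inside $\Z$, and the two cannot be told apart in a finite quotient.
If there is no such class, then Dickson's Lemma confines the relevant data to a bounded region, and one makes the generators periodic beyond that region.
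Our proof has two similar halves, for modules over a finitely generated abelian group, with associated primes in place of $\mathcal{H}$-classes.

Section 2 collects the background that we need.
In Section 3 we attach two integers to a prime ideal $\p$ of the group ring of a finitely generated abelian group $Q$.
One is the transcendence degree of $\Z Q/\p$, and the other is the rank of $Q$ modulo the elements that become algebraic units in this ring.
We call $\p$ \emph{toral} when they agree, and we show that a non-toral associated prime obstructs separability.

In Section 4 we prove that this is the only obstruction.
Thus a finitely generated metabelian group is weakly subgroup separable if and only if all associated primes of its derived subgroup are toral.
We also describe these groups by an embedding theorem, deduce that they are closed under direct products, and give an algorithm that recognises them.

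Section 5 concerns solvable groups of derived length three, for which we do not obtain a characterisation.
We construct such a group that is weakly subgroup separable although its direct square is not.

\section{Preliminaries}

The \emph{profinite topology} on a group $G$ has as a basis the cosets of the normal subgroups of finite index.
A subgroup is separable if and only if it is closed in this topology.
We say that $G$ \emph{induces the full profinite topology} on a subgroup $H$ if every finite index subgroup of $H$ contains $H\cap K$ for some finite index normal subgroup $K$ of $G$.

\begin{prop}\label{basic}
Let $G$ be weakly subgroup separable.
Then so is every subgroup of $G$, and $G$ induces the full profinite topology on each of its finitely generated subgroups.
\end{prop}

\begin{proof}
The first claim follows by restricting homomorphisms.
Let $H\leq G$ be finitely generated, and let $H_1$ have finite index in $H$, with right transversal $1,t_1,\dots,t_n$.
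As $H_1$ is finitely generated, there is a finite index normal subgroup $K$ of $G$ with $t_i\notin H_1K$ for all $i$.
Then $H\cap K\leq H_1$.
\end{proof}

\begin{thm}[{Mal'cev \cite{Malcev}}]\label{malcev}
Every subgroup of a polycyclic group is separable.
\end{thm}

Until the end of Section 4, $G$ is a finitely generated metabelian group, and $M$ is an abelian normal subgroup such that $Q=G/M$ is abelian.
For instance, $M$ could be the derived subgroup.
We write $M$ additively and regard it as a $\Z Q$-module under conjugation.
The following observation is due to Hall \cite{Hall54}.

\begin{lem}\label{hall}
If $H\leq G$ is finitely generated and has image $P$ in $Q$, then $H\cap M$ is a finitely generated $\Z P$-module.
In particular, $M$ is a finitely generated $\Z Q$-module.
\end{lem}

\begin{proof}
The group $P$ is finitely presented, so the kernel of $H\to P$ is the normal closure in $H$ of a finite set.
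\end{proof}

Let $A$ be a finitely generated commutative ring and $N$ a finitely generated $A$-module.
A prime ideal $\p$ is \emph{associated} to $N$ if $A/\p$ embeds in $N$, and $\Ass(N)$ denotes the set of such primes.
We use the following standard facts, all of which can be found in \cite{Eisenbud}.
\begin{itemize}
\item The ring $A$ is noetherian, each prime ideal is an intersection of maximal ideals, and each maximal ideal has finite index.
\item (Nakayama's Lemma) If $I$ is an ideal with $IN=N$, then $(1-a)N=0$ for some $a\in I$. This holds over any commutative ring.
\item The set $\Ass(N)$ is finite, and its union is the set of zero divisors on $N$. For a submodule $L$ we have $\Ass(L)\subseteq\Ass(N)\subseteq\Ass(L)\cup\Ass(N/L)$.
\item (Primary decomposition) The module $N$ embeds in a direct sum of finitely generated modules $N(\p)$, one for each $\p\in\Ass(N)$, where $\Ass(N(\p))=\{\p\}$. Some power of $\p$ annihilates $N(\p)$.
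\end{itemize}

\begin{lem}\label{krull}
With $A$ and $N$ as above, let $L$ be a submodule of $N$ and let $m\in N\setminus L$.
Then $m\notin L+IN$ for some ideal $I$ of finite index in $A$.
\end{lem}

\begin{proof}
Choose a maximal ideal $\m$ containing $\{a\in A\mid am\in L\}$.
The image of $m$ in the localisation $(N/L)_\m$ is non-zero.
By Krull's Intersection Theorem we can take $I$ to be a power of $\m$.
\end{proof}

\section{Associated Primes}

Let $\p$ be a prime ideal of $\Z Q$, let $D=\Z Q/\p$, and let $k$ be the prime subring of $D$.
Thus $k$ is $\Z$ or $\F_p$.
Let $d(\p)$ be the transcendence degree of the fraction field of $D$ over its prime field, and put
\[Q_\p=\{q\in Q\mid \text{the images of $q$ and $q^{-1}$ in $D$ are integral over $k$}\}.\]
This is a subgroup of $Q$, and it contains $q$ whenever it contains a positive power of $q$.
So $Q/Q_\p$ is free abelian; let $r(\p)$ be its rank.
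Write $Q=Q_\p\times Q_1$.
Since $D$ is integral over the image of $k[Q_1]$, we have $d(\p)\leq r(\p)$, with equality if and only if $k[Q_1]$ embeds in $D$.
We say that $\p$ is \emph{toral} if
\[d(\p)=r(\p).\]

\begin{eg}\label{cyclic}
Let $Q=\langle x\rangle$ be infinite cyclic.
For the primes $0$ and $(p)$ we have $d=r=1$, and for maximal ideals we have $d=r=0$.
Every other prime is generated by an irreducible $f\in\Z[x]$ of positive degree with $f(0)\neq0$.
Here $d=0$, so $(f)$ is toral if and only if the leading and constant coefficients of $f$ are $\pm1$.
The non-toral prime $(x-2)$ is the one that occurs in $\mathrm{BS}(1,2)=\Z[\tfrac12]\rtimes\Z$.
\end{eg}

\begin{eg}\label{minimal}
Every $\p\in\Ass(\Z Q)$ is toral.
Indeed, let $Q'$ be a free abelian subgroup of finite index in $Q$.
Then $\Z Q$ is free over the domain $\Z Q'$, so $\p\cap\Z Q'=0$.
Hence $d(\p)$ is at least the rank of $Q'$, which is at least $r(\p)$.
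\end{eg}

We next give a test for being toral.
Let $d=d(\p)$, and fix $x_1,\dots,x_d\in Q$ whose images form a transcendence basis.
Identify $k[\Z^{d+1}]$ with $k[X_0^{\pm1},\dots,X_d^{\pm1}]$.
For $q\in Q$, consider the homomorphism $k[\Z^{d+1}]\to D$ given by $X_0\mapsto q$ and $X_i\mapsto x_i$.
Its kernel is a non-zero prime ideal that meets $k[X_1^{\pm1},\dots,X_d^{\pm1}]$ trivially, so it has height one.
As $k[\Z^{d+1}]$ is a unique factorisation domain, the kernel is generated by an irreducible element $f_q$.
Note that $f_q$ has at least two terms.

Call a Laurent polynomial with at least two terms \emph{special} if its support lies on a line and the coefficients at the two ends of the support are units of $k$.
Equivalently, it is a monomial times $g(s)$, where $s\neq1$ is a monomial and $g$ is a non-constant polynomial over $k$ whose leading and constant coefficients are units.

\begin{lem}\label{test}
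Let $Y$ be a generating set for $Q$.
Then $\p$ is toral if and only if $f_q$ is special for every $q\in Y$.
\end{lem}

\begin{proof}
Let $R=\langle x_1,\dots,x_d\rangle$.
By algebraic independence, $R\cong\Z^d$ and $R\cap Q_\p=1$.
So $\p$ is toral if and only if every $q\in Y$ has a positive power in $RQ_\p$.

Suppose that $f_q$ is special, and let $g$ and $s=X_0^{a_0}\cdots X_d^{a_d}$ be as above.
The image in $D$ of $q^{a_0}x_1^{a_1}\cdots x_d^{a_d}$ is a root of $g$, so this element lies in $Q_\p$.
Since $R\cap Q_\p=1$ we have $a_0\neq0$, and so $q$ has a positive power in $RQ_\p$.

Conversely, suppose that $q^{a_0}x_1^{a_1}\cdots x_d^{a_d}\in Q_\p$ with $a_0>0$.
Its minimal polynomial $g$ over the prime field is monic, has coefficients in $k$, and has a unit as its constant term.
Write $X_0^{a_0}\cdots X_d^{a_d}=s^e$, where $e\geq1$ and $s$ belongs to a basis of $\Z^{d+1}$.
Then $f_q$ divides $g(s^e)$.
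Hence $f_q$ is a monomial times a divisor of $g(s^e)$ in $k[s]$, and so it is special.
\end{proof}

The next lemma plays the part that the density of $\mathbb{N}$ in $\Z$ plays in \cite{MOQR}.

\begin{lem}\label{dense}
Let $P\leq Q$ and let $\m$ be a maximal ideal of $\Z P$.
Suppose that $M$ has $\Z P$-submodules $L\subseteq B$ such that $L$ is finitely generated,
\[B=L+\m B\quad\text{and}\quad (B/L)_\m\neq0.\]
Then $G$ has a finitely generated subgroup on which it does not induce the full profinite topology.
\end{lem}

\begin{proof}
Let $H_0$ be generated by lifts of finitely many generators of $P$, together with finitely many module generators of $L$.
Then $L_0=H_0\cap M$ contains $L$, and it is a finitely generated $\Z P$-module by Lemma \ref{hall}.
By Nakayama's Lemma, $(B/L)_\m$ is not finitely generated over the noetherian ring $(\Z P)_\m$.
Hence $B_\m\not\subseteq(L_0)_\m$, so there is $b\in B$ such that
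\begin{equation}\label{choice}
cb\notin L_0\quad\text{for all }c\in\Z P\setminus\m.
\end{equation}

The modules $\m b$ and $\Z Pb$ are finitely generated and are normalised by $H_0$.
So $H=H_0(\m b)$ and $H^*=H_0(\Z Pb)$ are finitely generated subgroups.
Both have image $P$ in $Q$, and they meet $M$ in $L_0+\m b$ and $L_0+\Z Pb$ respectively.
Therefore $[H^*:H]\leq|\Z P/\m|<\infty$.
Moreover $b\notin H$, for otherwise $(1-a)b\in L_0$ for some $a\in\m$, contrary to \eqref{choice}.

Now let $K$ be a finite index normal subgroup of $G$, and put $M_0=K\cap M$.
The $\Z P$-module $E=(B+M_0)/(L+M_0)$ is finite and satisfies $\m E=E$.
By Nakayama's Lemma there is $a\in\m$ with $(1-a)E=0$.
Thus
\[b\in ab+L+M_0\subseteq HK.\]
As $b\in H^*\setminus H$, it follows that $H^*\cap K\not\leq H$.
Since $K$ was arbitrary, $H^*$ is the required subgroup.
\end{proof}

To apply this lemma we must find a suitable $P$, and we read it off from a Newton polytope.
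The use of polyhedral geometry to decide finite generation over subgroups of $Q$ originates with Bergman \cite{Bergman} and with Bieri and Groves \cite{BG}, although we do not need their theorems.

\begin{prop}\label{obstruction}
If some $\p\in\Ass(M)$ is not toral, then $G$ has a finitely generated subgroup on which it does not induce the full profinite topology.
\end{prop}

\begin{proof}
By Lemma \ref{test} there is $q\in Q$ such that $f=f_q$ is not special.
We claim that there is a decomposition $\Z^{d+1}=P\times\langle s\rangle$ such that, after multiplying $f$ by a monomial,
\[f=a_0+a_1s+\dots+a_ns^n\qquad(a_i\in k[P]),\]
where $n\geq1$, $a_0\neq0$, and $a_n$ is a non-zero non-unit of $k[P]$.

\textbf{Case 1.} The support of $f$ lies on a line.
Let $s$ be a primitive vector in the direction of this line and let $P$ be a complement to $\langle s\rangle$.
One of the two end coefficients of $f$ is not a unit.
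Replacing $s$ by $s^{-1}$ if necessary, we obtain the claim.

\textbf{Case 2.} The convex hull of the support has dimension at least two.
An edge of this lattice polytope is then a proper face.
So there is a surjective homomorphism $w:\Z^{d+1}\to\Z$ whose maximum on the polytope is attained exactly on an edge.
Let $P=\ker w$ and choose $s$ with $w(s)=1$.
Then $n\geq1$, and $a_n$ has at least two terms, so it is not a unit.
This proves the claim.

Put $A=k[P]$.
No non-zero multiple of $f$ lies in $A$, so $A$ embeds in $D$.
In particular $P$ maps injectively to $Q$, and we identify it with its image.
Let $B$ be the image of the polynomial ring $A[s]$ in $D$.
Since $a_0\neq0$, we have $B\cong A[s]/fA[s]$.
Let $L$ be the $A$-submodule of $B$ generated by $1,s,\dots,s^{n-1}$.

Let $\pi$ be a prime factor of $a_n$ in $A$.
As $f$ is irreducible, some $a_j$ is not divisible by $\pi$.
The prime ideal $(\pi)$ is an intersection of maximal ideals, so there is a maximal ideal $\m$ of $A$ with $a_n\in\m$ and $a_j\notin\m$.
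Modulo $\m$, the polynomial $f$ is non-zero and has degree less than $n$.
Hence $B=L+\m B$.

Suppose that $c\in A$ and $cs^n\in L$.
Then some polynomial $cs^n+(\text{lower terms})$ is a multiple of $f$ in $A[s]$, and so $c\in a_nA\subseteq\m$.
Hence $(B/L)_\m\neq0$.
Finally, $D$ embeds in $M$ because $\p\in\Ass(M)$.
The result now follows from Lemma \ref{dense}, applied to the preimage of $\m$ in $\Z P$.
\end{proof}

\section{Finitely Generated Metabelian Groups}

We now characterise weak subgroup separability.
Beyond Theorem \ref{malcev}, the closest earlier results known to us are the following.

\begin{thm}[\cite{Alperin, Cornulier, Coulbois}]\label{known}
Finitely generated free metabelian groups are weakly subgroup separable, and so is the wreath product of any two finitely generated abelian groups.
\end{thm}

Our proof does not use Theorem \ref{known}.
It shows that every example is built from the following common generalisation of wreath products and split metabelian polycyclic groups.

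\begin{con}\label{twisted}
Let $V$ and $Q_0$ be finitely generated abelian groups, with $Q_0$ acting on $V$ by automorphisms, and let $Q_1$ be free abelian of finite rank.
Let $V[Q_1]$ be the direct sum of copies of $V$ indexed by $Q_1$.
The group $Q_0$ acts on all the copies simultaneously, and $Q_1$ permutes them by translation.
We call
\[V[Q_1]\rtimes(Q_0\times Q_1)\]
a \emph{twisted wreath product}.
It equals $V\wr Q_1$ when $Q_0$ is trivial, and it is polycyclic when $Q_1$ is trivial.
\end{con}

Here is our main result.

\begin{thm}\label{main}
Let $G$ be a finitely generated metabelian group, and let $M$ be an abelian normal subgroup such that $Q=G/M$ is abelian.
The following conditions are equivalent:
\begin{enumerate}
\item[\textup{(1)}] $G$ is weakly subgroup separable;
\item[\textup{(2)}] $G$ induces the full profinite topology on each of its finitely generated subgroups;
\item[\textup{(3)}] every associated prime of the $\Z Q$-module $M$ is toral;
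\item[\textup{(4)}] $G$ embeds in a direct product of finitely many twisted wreath products.
\end{enumerate}
\end{thm}

The proof requires two lemmas on modules.
Call a $\Z Q$-module \emph{basic} if it is isomorphic to $V[Q_1]$ for some decomposition $Q=Q_0\times Q_1$ and some $V$ as in Construction \ref{twisted}.

\begin{lem}\label{embed}
A finitely generated $\Z Q$-module $N$ whose associated primes are all toral embeds in a finite direct sum of basic modules.
\end{lem}

\begin{proof}
By primary decomposition we may assume that $\Ass(N)=\{\p\}$ and $\p^eN=0$.
Write $Q=Q_\p\times Q_1$, and let $O$ be the image of $\Z Q_\p$ in $\End_\Z(N)$.
For each $q\in Q_\p$ there is a monic $g\in\Z[X]$ with $g(q)\in\p$, and then $g(q)^eN=0$.
So the ring $O$ is generated by finitely many elements integral over $\Z$, and hence it is finitely generated as an abelian group.
It follows that $N$ is finitely generated over $\Z Q_1$.

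Put $k'=\Z$ if $\Z Q/\p$ has characteristic zero, and $k'=\Z/p^e\Z$ if it has characteristic $p$.
Let $S=k'[Q_1]$.
As $\p$ is toral, $\p\cap\Z Q_1$ is $0$ in the first case and $p\Z Q_1$ in the second.
The elements of $\Sigma=\Z Q_1\setminus\p$ act injectively on both $N$ and $S$.
In the first case $\Sigma^{-1}\Z Q_1$ is a field.
In the second it is a discrete valuation ring with uniformiser $p$, and $p^eN=0$.
In either case, the structure theorem for modules over a principal ideal domain shows that $\Sigma^{-1}N$ embeds in $(\Sigma^{-1}S)^n$ for some $n$.
Clearing denominators gives a $\Z Q_1$-embedding $\iota:N\to S^n$.

Let $V=\Hom_\Z(O,(k')^n)$, with $Q_\p$ acting through multiplication on $O$.
This is a finitely generated abelian group.
Since $O$ is finitely generated as an abelian group, $\Hom_\Z(O,S^n)\cong V[Q_1]$.
The map
\[N\to\Hom_\Z(O,S^n),\qquad m\mapsto\bigl(\lambda\mapsto\iota(\lambda m)\bigr)\]
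commutes with $Q_\p$ and with $Q_1$.
Evaluation at $\lambda=1$ shows that it is injective.
\end{proof}

The second lemma is the counterpart of the periodic congruence in the proof of \cite[Theorem 4.3]{MOQR}.

\begin{lem}\label{periodic}
Let $N=N_1\oplus\dots\oplus N_l$ be a direct sum of basic $\Z Q$-modules.
Let $P\leq Q$, let $L$ be a finitely generated $\Z P$-submodule of $N$, and let $m\in N\setminus L$.
Then $m\notin L+N_0$ for some $\Z Q$-submodule $N_0$ of finite index in $N$.
\end{lem}

\begin{proof}
Fix $i$, and write $N_i=V[Q_1]$ where $Q=Q_0\times Q_1$.
The copies of $V$ are indexed by $Q/Q_0$.
Grouping them into $P$-orbits gives
\[N_i=\bigoplus_{\omega\in\Omega}N_{i,\omega},\qquad\text{where }\Omega=Q/Q_0P.\]
Each $N_{i,\omega}$ is a finitely generated $\Z P$-module, and $Q$ permutes these summands by translation.
The projection of $L+\Z Pm$ to $N_i$ lies in the sum of the summands indexed by some finite set $E\subseteq\Omega$.

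Choose $c_1,\dots,c_e\in Q$ whose images form a basis of a free abelian subgroup of finite index in $\Omega$.
Let $C=\langle c_1^n,\dots,c_e^n\rangle$, with $n$ so large that the elements of $E$ lie in distinct $C$-orbits.
The group $C$ acts freely on $\Omega$ with finitely many orbits.
Extend $E$ to a set $E'$ of orbit representatives, and put $F_i=\bigoplus_{\omega\in E'}N_{i,\omega}$.
Then $N_i=\bigoplus_{c\in C}cF_i$.
Consequently, as $\Z P$-modules,
\[N_i=F_i\oplus K_i,\qquad\text{where }K_i=\sum_{j=1}^e(c_j^n-1)N_i.\]

Now $K=K_1\oplus\dots\oplus K_l$ is a $\Z Q$-submodule of $N$.
The quotient $N/K$ is finitely generated over $\Z P$.
Also $m\notin L+K$, because $L$ and $m$ lie in $F_1\oplus\dots\oplus F_l$.
By Lemma \ref{krull} there is an ideal $I$ of finite index in $\Z P$ with $m\notin L+K+IN$.
The subgroup $N_0=K+IN$ has finite index in $N$, and it is a $\Z Q$-submodule because $Q$ is abelian.
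\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{basic} gives (1) $\Rightarrow$ (2), and Proposition \ref{obstruction} gives (2) $\Rightarrow$ (3).

(3) $\Rightarrow$ (4).
We first pass to a split extension by means of the Magnus embedding.
Let $I_G$ and $I_Q$ be the augmentation ideals of $\Z G$ and $\Z Q$, and consider the finitely generated $\Z Q$-module $N=\Z Q\otimes_{\Z G}I_G$.
By \cite[Theorem VI.6.3]{HS} there is an exact sequence of $\Z Q$-modules
\[0\to M\to N\to I_Q\to0,\]
in which the map $M\to N$ is $m\mapsto1\otimes(m-1)$.
Hence $g\mapsto(1\otimes(g-1),\,gM)$ is an injective homomorphism $G\to N\rtimes Q$.

We have $\Ass(N)\subseteq\Ass(M)\cup\Ass(\Z Q)$, so all associated primes of $N$ are toral, by (3) and Example \ref{minimal}.
By Lemma \ref{embed}, $N$ embeds in a direct sum of basic modules $N_1,\dots,N_l$, where we may take $l\geq1$.
Therefore $G$ embeds in the direct product of the twisted wreath products $N_i\rtimes Q$.

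(4) $\Rightarrow$ (1).
A finite direct product of twisted wreath products is an extension of a finite direct sum of basic modules by a finitely generated abelian group.
By Proposition \ref{basic}, we may therefore assume that $M$ itself is a finite direct sum of basic modules.

Let $H\leq G$ be finitely generated, with image $P$ in $Q$, and let $g\in G\setminus H$.
We claim that $g\notin HM_0$ for some $\Z Q$-submodule $M_0$ of finite index in $M$.
If $g\notin HM$, take $M_0=M$.
Otherwise $g=hm$ with $h\in H$ and $m\in M\setminus L$, where $L=H\cap M$.
Lemmas \ref{hall} and \ref{periodic} provide $M_0$ with $m\notin L+M_0=HM_0\cap M$, and the claim follows.
The group $G/M_0$ is polycyclic, so by Theorem \ref{malcev} some finite quotient of it separates $g$ from $H$.
\end{proof}

Weak subgroup separability is not preserved by direct products in general, the square of a free group of rank two being a counterexample \cite{AG}.
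Alperin \cite{Alperin} asks which groups have all their finite direct powers weakly subgroup separable.
Condition (4) answers this for finitely generated metabelian groups.

\begin{cor}\label{products}
A direct product of finitely many finitely generated, weakly subgroup separable metabelian groups is weakly subgroup separable.
\end{cor}

\begin{cor}\label{decide}
There is an algorithm which, given a finite presentation of a group $G$ in the variety of metabelian groups, decides whether $G$ is weakly subgroup separable.
\end{cor}

\begin{proof}
Let $M$ be the derived subgroup.
A finite presentation of the $\Z Q$-module $M$ can be computed \cite{BCR}.
Primary decompositions of finitely presented modules over polynomial rings over $\Z$ are computable \cite{GTZ, Rutman}, so we can list the primes $\p\in\Ass(M)$.
Elimination ideals over $\Z$ and $\F_p$ are also computable \cite{GTZ}.
Hence for each $\p$ we can find $k$, select a transcendence basis from a finite generating set $Y$ of $Q$, and compute $f_q$ for each $q\in Y$.
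By Lemma \ref{test} and Theorem \ref{main}, it remains to check whether these polynomials are special, and this is done by inspection.
\end{proof}

\begin{eg}
Let $\Gamma$ be a knot group with Alexander polynomial $\Delta$.
The $\Z[x^{\pm1}]$-module $\Gamma'/\Gamma''$ has a square presentation matrix with determinant $\Delta$, and $\Delta(1)=\pm1$.
Its associated primes are therefore those generated by the irreducible factors of $\Delta$, possibly together with some maximal ideals.
By Example \ref{cyclic}, the group $\Gamma/\Gamma''$ is weakly subgroup separable if and only if both end coefficients of $\Delta$ are $\pm1$.
\end{eg}

One might hope that the obstruction of Blass and Neumann \cite{BN}, recalled in the introduction, accounts for every failure of weak subgroup separability in metabelian groups.
It does not.

\begin{eg}\label{noBN}
Let $Q=\langle x,y\rangle\cong\Z^2$, let $\p=(xy-x-y-1)$, and let $G=D\rtimes Q$, where $D=\Z Q/\p$.
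The ring $D$ embeds in $\mathbb{Q}(x)$, with $y=(x+1)/(x-1)$.
Thus $d(\p)=1$.
No non-identity element of $Q$ is a constant function, so $r(\p)=2$.
Hence $G$ is not weakly subgroup separable.

Suppose that $H\leq G$ is finitely generated and $gHg^{-1}\leq H$.
We show that equality holds.
Let $P$ and $q$ be the images of $H$ and $g$ in $Q$, let $A$ be the image of $\Z P$ in $D$, and let $L=H\cap D$.
Then $qL\subseteq L$.
Since $H$ and $gHg^{-1}$ have the same image in $Q$, it suffices to prove that $qL=L$, and we may assume that $L\neq0$.
As $L$ is a finitely generated $A$-module and $D$ is a domain, $q$ is integral over $A$.
The substitution $x\mapsto-x^{-1}$, $y\mapsto-y^{-1}$ preserves $\p$.
So it induces an automorphism of $D$, which preserves $A$ and sends $q$ to $\pm q^{-1}$.
Hence $q^{-1}$ is integral over $A$ too.
This gives $q^{-1}\in A[q]$, and so $qL=L$.
\end{eg}

\section{Beyond Finitely Generated Metabelian Groups}

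Condition (4) of Theorem \ref{main} suggests the following question.
Is there a list of solvable groups such that a finitely generated solvable group is weakly subgroup separable exactly when it embeds in a finite direct product of groups from the list?
We show that there is not, because Corollary \ref{products} already fails for central extensions of metabelian groups.

Our groups are modelled on those of Hall \cite{Hall54}.
The way we use them resembles \cite[Construction 5.5]{MOQR}, where two opposite actions prevent finitely generated subsemigroups from cutting out a non-closed set.

Fix an odd prime $p$.
Let $\Lambda=\F_p[t^{\pm1}]$, and let $f\mapsto\bar f$ be the automorphism of $\Lambda$ that inverts $t$.
Put $\Lambda^{\pm}=\{f\in\Lambda\mid\bar f=\pm f\}$.
Let $V=\Lambda\oplus\Lambda$ and $C=\Lambda\oplus\Lambda^-$, and define $\beta:V\times V\to C$ by
\[\beta\bigl((f_1,g_1),(f_2,g_2)\bigr)=(f_1\bar g_2-f_2\bar g_1,\ g_1\bar g_2-g_2\bar g_1).\]
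This map is alternating and $\Lambda^+$-bilinear, it satisfies $\beta(tu,tv)=\beta(u,v)$, and its values span $C$ over $\F_p$.

\begin{con}\label{central}
For an $\F_p$-subspace $W$ of $C$, let $Z=C/W$.
Let $N$ be the vector space $V\oplus Z$ with the multiplication
\[(u,c)(v,c')=\bigl(u+v,\ c+c'+\tfrac12\beta(u,v)\bigr).\]
This is a nilpotent group of exponent $p$, in which the commutator of $(u,c)$ and $(v,c')$ is $(0,\beta(u,v))$.
Let $G_W=N\rtimes\langle t\rangle$, where $t$ has infinite order and acts by $(v,c)\mapsto(tv,c)$.
\end{con}

The group $G_W$ is generated by $t$, $a=((1,0),0)$ and $b=((0,1),0)$.
The subgroup $Z$ is central, and $G_W/Z\cong\F_p^2\wr\Z$.
For $x,y\in N$ we have $x+y=xy[x,y]^{(p-1)/2}$.
So subgroups of $N$ are subspaces, and automorphisms of $N$ are linear.

Give $C$ the topology in which the finite index subspaces $hC$, for $0\neq h\in\Lambda^+$, form a base of neighbourhoods of zero.
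This topology is Hausdorff.
Let $Y_0=\Lambda\oplus0\leq C$.
Let $\mathcal{Y}$ be the set of spans of the sets $\beta(U,U)$, where $U$ is an $\F_p[t^{\pm\ell}]$-submodule of $V$ for some $\ell\geq1$.
Each such $U$ is finitely generated, so $\mathcal{Y}$ is countable.

\begin{lem}\label{generic}
There is a subspace $W$ of $C$ such that $W+Y$ is closed for every $Y\in\mathcal{Y}$, while $W+Y_0$ is a dense proper subspace of $C$.
\end{lem}

\begin{proof}
Let $\mathcal{Y}'$ consist of the members of $\mathcal{Y}$ and the subspaces $Y_0+hC$ for $0\neq h\in\Lambda^+$.
Every non-zero member of $\mathcal{Y}'$ has infinite image in $C/Y_0$.
This is clear for $Y_0+hC$.
If $\beta(U,U)\neq0$, then $U$ contains some $u=(f,g)$ with $g\neq0$, and the second coordinates $(t^{\ell j}-t^{-\ell j})g\bar g$ of the elements $\beta(t^{\ell j}u,u)$, $j\geq1$, are distinct.

Fix $z\in C\setminus Y_0$, and enumerate the pairs in $C\times\mathcal{Y}'$.
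We construct finite subspaces $0=W_0\leq W_1\leq\cdots$ and open subspaces $C=K_0\geq K_1\geq\cdots$ such that
\[W_i\leq K_i,\qquad z\notin W_i+Y_0,\qquad K_i+Y_0=C,\]
and such that the $i$th pair $(x,Y)$ satisfies $x\in W_i+Y$ or $x\notin K_i+Y$.
If $W_{i-1}$ and $K_{i-1}$ already meet this last requirement, we keep them.
Otherwise $x\in(K_{i-1}+Y)\setminus(W_{i-1}+Y)$, and there are two cases.

\textbf{Case 1.} $Y\neq0$.
The set $K_{i-1}\cap(x+Y)$ is a coset of a finite index subspace of $Y$, so it has infinite image in $C/Y_0$.
Choose an element $w$ of it outside $W_{i-1}+\F_pz+Y_0$.
Then $W_i=W_{i-1}+\F_pw$ and $K_i=K_{i-1}$ have the required properties.

\textbf{Case 2.} $Y=0$.
Choose $y\in K_{i-1}\cap Y_0$ outside $W_{i-1}+\F_px$.
Then choose an open subspace $K\leq K_{i-1}$ that meets the finite space $W_{i-1}+\F_px+\F_py$ trivially.
There is a linear functional on $K_{i-1}$ that vanishes on $W_{i-1}+K$ and takes the value $1$ at both $x$ and $y$.
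Let $K_i$ be its kernel, and let $W_i=W_{i-1}$.
Then $x\notin K_i$, and $K_i+Y_0=C$ because $K_i+\F_py=K_{i-1}$.

Let $W=\bigcup_iW_i$, and note that $W\leq K_i$ for all $i$.
For $Y\in\mathcal{Y}'$ the construction gives $W+Y=\bigcap_i(K_i+Y)$, which is closed.
Taking $Y=Y_0+hC$ yields $W+Y_0+hC=C$.
So $W+Y_0$ is dense, and it does not contain $z$.
\end{proof}

\begin{thm}\label{square}
Let $W$ be as in Lemma \ref{generic}.
Then the finitely generated centre-by-metabelian group $G=G_W$ is weakly subgroup separable, but $G\times G$ is not.
\end{thm}

\begin{proof}
For $0\neq h\in\Lambda^+$ put $Z_h=(hC+W)/W$ and $N_h=hV\oplus Z_h$.
Then $N_h$ is normal in $G$ and has finite index in $N$, so $G/N_h$ is polycyclic.
Since $0\in\mathcal{Y}$, the subspace $W$ is closed, and so the subgroups $N_h$ intersect trivially.
Hence $G$ is residually finite.

Let $H\leq G$ be finitely generated.
If $H\leq N$, then $H$ is finite and therefore separable.
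Otherwise $H=X\langle\tau\rangle$, where $X=H\cap N$ and $\tau\in Nt^\ell$ for some $\ell\geq1$.
Conjugation by $\tau$ is a linear automorphism $\theta$ of $N$.
It preserves $X$, fixes $Z$ pointwise, and induces multiplication by $t^\ell$ on $V$.
So the projection $U$ of $X$ to $V$ is an $\F_p[t^{\pm\ell}]$-submodule, and $[X,X]=(W+Y)/W$ for some $Y\in\mathcal{Y}$.

By Lemma \ref{hall}, applied to $H/[X,X]$, the $\F_p[\theta^{\pm1}]$-module $X/[X,X]$ is finitely generated.
Its submodule $(X\cap Z)/[X,X]$ is therefore finitely generated, and hence finite because $\theta$ acts on it trivially.
So the preimage of $X\cap Z$ in $C$ is a finite union of cosets of the closed subspace $W+Y$.
Thus
\begin{equation}\label{closed}
X\cap Z=\bigcap_h\bigl((X\cap Z)+Z_h\bigr).
\end{equation}

Let $c$ lie in the profinite closure of $H$; we must show that $c\in H$.
The group $G/Z$ is weakly subgroup separable by Theorem \ref{main}, so $c\in HZ$, and we may assume that $c\in Z$.
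Fix $h$.
As $N/N_h$ is finite, $(\theta^n-1)N\subseteq N_h$ for some $n\geq1$.
The submodule $U'=(t^{\ell n}-1)U$ has finite index in $U$.
Apply Lemma \ref{krull} to the submodule $U'$ of $V$ and to representatives of its non-trivial cosets in $U$.
This gives a non-zero $h_1\in\F_p[t^{\pm\ell}]$ with $U\cap h_1V\subseteq U'$.
Put $h_2=hh_1\bar h_1\in\Lambda^+$.

By Theorem \ref{malcev} we have $c\in HN_{h_2}$, so $c=x+y$ with $x\in X$ and $y\in N_{h_2}\leq N_h$.
The projection of $x$ to $V$ lies in $U\cap h_1V\subseteq U'$.
Hence it is also the projection of some $x'\in(\theta^n-1)X\subseteq X\cap N_h$.
Then $x-x'\in X\cap Z$, and
\[c-(x-x')=x'+y\in N_h\cap Z=Z_h.\]
Since $h$ was arbitrary, \eqref{closed} gives $c\in H$.
So $G$ is weakly subgroup separable.

Now let $J$ be the normal closure of $a$ in $G$.
The definition of $\beta$ shows that $J=(\Lambda\oplus0)\oplus(W+Y_0)/W$.
By Lemma \ref{generic} there is $z\in Z\setminus J$, and $z\in JZ_h$ for every $h$.
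A finite index normal subgroup $K$ of $G$ contains $t^n$ for some $n\geq1$.
So it contains $[t^n,N]$, which projects onto $(t^n-1)V$.
Taking commutators with $N$ shows that $Z_h\leq K$ for $h=(t^n-1)(t^{-n}-1)$.
Therefore $z$ lies in the profinite closure of $J$.

We finish with the fibre product argument of Mihailova \cite{Mihailova}.
The subgroup $\{(g_1,g_2)\mid g_1J=g_2J\}$ of $G\times G$ is generated by the diagonal and $(a,1)$, so it is finitely generated.
It contains $J\times1$, so $(z,1)$ lies in its closure.
But it does not contain $(z,1)$.
\end{proof}

The group $G_W$ has the quotient $G_W/J$, which is not residually finite.
Finitely generated abelian-by-nilpotent groups have no such quotients \cite{Hall59}, so they are a natural next case of de Cornulier's problem.

\begin{op}
Which finitely generated abelian-by-nilpotent groups are weakly subgroup separable?
\end{op}

\begin{thebibliography}{99}

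\bibitem{AG} R.~B.~J.~T. Allenby and R.~J. Gregorac, \emph{On locally extended residually finite groups}, in: Conference on Group Theory, Lecture Notes in Math. 319, Springer, 1973, 9--17.

\bibitem{Alperin} R.~C. Alperin, \emph{Metabelian wreath products are LERF}, arXiv:math/0609611 (2006).

\bibitem{BCR} G. Baumslag, F.~B. Cannonito and D.~J.~S. Robinson, \emph{The algorithmic theory of finitely generated metabelian groups}, Trans. Amer. Math. Soc. 344 (1994), 629--648.

\bibitem{Bergman} G.~M. Bergman, \emph{The logarithmic limit-set of an algebraic variety}, Trans. Amer. Math. Soc. 157 (1971), 459--469.

\bibitem{BG} R. Bieri and J.~R.~J. Groves, \emph{The geometry of the set of characters induced by valuations}, J. Reine Angew. Math. 347 (1984), 168--195.

\bibitem{BN} A. Blass and P.~M. Neumann, \emph{An application of universal algebra in group theory}, Michigan Math. J. 21 (1974), 167--169.

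\bibitem{Cornulier} Y. de Cornulier, \emph{Finitely presented wreath products and double coset decompositions}, Geom. Dedicata 122 (2006), 89--108.

\bibitem{Coulbois} T. Coulbois, \emph{Propri\'et\'es de Ribes--Zalesskii, topologie profinie, produit libre et g\'en\'eralisations}, PhD thesis, Universit\'e Paris VII, 2000.

\bibitem{Eisenbud} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.

\bibitem{GTZ} P. Gianni, B. Trager and G. Zacharias, \emph{Gr\"obner bases and primary decomposition of polynomial ideals}, J. Symbolic Comput. 6 (1988), 149--167.

\bibitem{Hall54} P. Hall, \emph{Finiteness conditions for soluble groups}, Proc. London Math. Soc. (3) 4 (1954), 419--436.

\bibitem{Hall59} P. Hall, \emph{On the finiteness of certain soluble groups}, Proc. London Math. Soc. (3) 9 (1959), 595--622.

\bibitem{HS} P.~J. Hilton and U. Stammbach, \emph{A Course in Homological Algebra}, 2nd ed., Springer, 1997.

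\bibitem{JW} S.~C. Jeanes and J.~S. Wilson, \emph{On finitely generated groups with many profinite-closed subgroups}, Arch. Math. (Basel) 31 (1978), 120--122.

\bibitem{Malcev} A.~I. Mal'cev, \emph{On homomorphisms onto finite groups}, Ivanov. Gos. Ped. Inst. U\v{c}en. Zap. 18 (1958), 49--60.

\bibitem{Mihailova} K.~A. Mihailova, \emph{The occurrence problem for direct products of groups}, Dokl. Akad. Nauk SSSR 119 (1958), 1103--1105.

\bibitem{MOQR} C. Miller, G. O'Reilly, M. Quick and N. Ru\v{s}kuc, \emph{On separability finiteness conditions in semigroups}, J. Aust. Math. Soc. 113 (2022), 402--430.

\bibitem{Rutman} E.~W. Rutman, \emph{Gr\"obner bases and primary decomposition of modules}, J. Symbolic Comput. 14 (1992), 483--503.

\end{thebibliography}

\end{document}
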